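# Topological rigidity of Lyubich–Minsky 3-laminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify up to homeomorphism the quotient 3-laminations of hyperbolic rational maps with connected Julia sets. For the postcritically finite maps in this class, homeomorphic laminations are isometric. This happens exactly when the maps are related by complex conjugation and moves $A\circ B\to B\circ A$. In prime degree, the lamination therefore determines the hyperbolic component up to complex conjugation.

We also classify the Kleinian laminations of all hyperbolic and parabolic maps in the Mandelbrot set, and the lower ends of the hyperbolic ones. This answers two questions of Kawahira.

**Mathematics Subject Classification:** 37F10, 37F20, 57R30.

## 1 Introduction

Lyubich and Minsky [LM] attached to a rational map $f$ a space that plays the part of the hyperbolic 3-manifold of a Kleinian group. Their construction produces:

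- the *affine lamination* $\mathcal A_f$, made of backward orbits, on which $f$ lifts to a homeomorphism $\hat f$;
- the *$\mathbb H^3$-lamination* $\mathcal H_f$, obtained by filling each leaf of $\mathcal A_f$ with a hyperbolic space;
- the *quotient 3-lamination* $\mathcal M_f=\mathcal H_f/\hat f$;
- the *Kleinian lamination* $\overline{\mathcal M_f}=(\mathcal H_f\cup\mathcal F_f)/\hat f$, where $\mathcal F_f\subset\mathcal A_f$ is the lifted Fatou set.

We ask how much of $f$ can be read from the topology of the last two spaces.

The rigidity theorem of [LM] starts from a topological conjugacy. Cabrera [Ca] showed that the oriented affine lamination of a hyperbolic map $f_c(z)=z^2+c$ determines its hyperbolic component; see [CK] for infinitely renormalizable maps. In dimension three, Kawahira [Ka, Theorems 1.1 and 1.2] distinguished the Kleinian laminations of $z^2$, $z^2+1/4$ and Douady's rabbit, and characterized the main cardioid by a product structure. He asked whether a bifurcation always changes the Kleinian lamination [Ka, §10.4]. He also considered it unlikely that the open lamination $\mathcal M_f$ could determine the hyperbolic component [Ka, §3]. We show that it does, up to complex conjugation, and we find the corresponding statement in every degree.

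**Outline of the paper.** Section 2 identifies $\mathcal M_f$ with a mapping torus. Section 3 turns a homeomorphism of mapping tori into a pair of semiconjugacies between Julia sets. In Section 4 we extend these to rational maps and obtain the main theorem.

To state it, write $f\sim g$ if $f$ and $g$ are joined by a finite chain of moves $A\circ B\to B\circ A$, with $A,B$ rational. This is the equivalence studied by Pakovich [Pa1]. It includes Möbius conjugacy, and in prime degree it is nothing more. Put $g^\dagger(z)=\overline{g(\bar z)}$. The *center* of a hyperbolic component with connected Julia sets is its postcritically finite map, which is unique up to conjugacy. An *isometry* is a homeomorphism that is isometric on every leaf.

**Theorem 1.1 (Rigidity).** *Let $f$ and $g$ be hyperbolic rational maps of degree at least two with connected Julia sets. Let $f_\circ$ and $g_\circ$ be the centers of their hyperbolic components. The following are equivalent:*

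1. *$\mathcal M_f$ and $\mathcal M_g$ are homeomorphic.*
2. *$\overline{\mathcal M_f}$ and $\overline{\mathcal M_g}$ are homeomorphic.*
3. *$\mathcal M_{f_\circ}$ and $\mathcal M_{g_\circ}$ are isometric.*
4. *$f_\circ\sim g_\circ$ or $f_\circ\sim g_\circ^\dagger$.*

*If $\deg f$ is prime, they hold if and only if $g$ or $g^\dagger$ lies in the hyperbolic component of $f$.*

The homeomorphism in (1) is not assumed to respect the dynamics or to extend to the boundary. Section 5 adds the parabolic quadratic maps:

**Theorem 1.2 (Quadratic maps).** *Suppose that each of $f_c$ and $f_{c'}$ has an attracting or parabolic cycle in $\mathbb C$. Their Kleinian laminations are homeomorphic if and only if, after possibly replacing $c'$ by its complex conjugate, either $c=c'$ or $c$ and $c'$ lie in the same hyperbolic component.*

This contains [Ka, Theorem 1.1]. For these parameters, the product criterion of [Ka, Theorem 1.2] is the case $c'=0$.

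The boundary of a quadratic Kleinian lamination consists of an *upper end*, coming from the basin of infinity, and a *lower end*, coming from the bounded Fatou components. For the maps of Theorem 1.2 the upper end is Sullivan's solenoidal lamination $\mathcal S_0$. The second question in [Ka, §10.4] asks whether a hyperbolic map outside the main cardioid can have $\mathcal S_0$ as its lower end. Section 6 answers it, and shows that the boundary alone could not give Theorem 1.2:

**Theorem 1.3 (Lower ends).** *The lower ends of all the maps $f_c$ with an attracting cycle of period at least two are homeomorphic to one another. They are not homeomorphic to $\mathcal S_0$.*

**Related ideas.** Lemma 3.2 is a form of the classical shadowing argument [Fr, IS]. Lemma 3.4 is Williams's passage to a shift equivalence [Wi], and Lemma 4.4 uses Pakovich's reduction by Lüroth's theorem [Pa2]. Section 5 adapts Cabrera's strategy of normalizing a homeomorphism on the solenoid at infinity and then comparing orbit portraits.

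Nekrashevych [Ne] studies how to recover an expanding map from its groupoids of germs. These depend only on the dynamics on the Julia set, not on its embedding in the sphere. A Mostow theorem in the different setting of solenoidal manifolds is in [AMV]. We use neither result.

## 2 Laminations as mapping tori

In this section we collect known facts and give a topological model of $\mathcal M_f$.

### 2.1 Notation and known facts

All dynamical maps have degree at least two, and "attracting" includes superattracting. Let $\mathcal N_f$ be the compact space of backward orbits $x=(z_0,z_{-1},\dots)$, with the metric $\sum_n 2^{-n}d(z_{-n},z'_{-n})$, where $d$ is the spherical distance. Put $\pi(x)=z_0$, $\mathcal J_f=\pi^{-1}(J_f)$ and $\mathbb T=\mathbb R/\mathbb Z$.

- **(F1)** If $J_f$ contains no critical point, $\mathcal A_f$ is $\mathcal N_f$ with the periodic lifts of the attracting and parabolic cycles removed. It is locally a disk times a Cantor set. Its leaves are its path components; each is dense and isomorphic to $\mathbb C$ [Ka, Propositions 2.1 and 2.2].
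- **(F2)** For such $f$, a point of $\mathcal H_f$ is a sequence $\chi_{-n}=\pi\circ\hat f^{-n}\circ\varphi$, where $\varphi$ uniformizes a leaf, taken modulo rotations of $\mathbb C$. It lies over $\varphi(0)$. Precomposition with $w\mapsto e^sw$ makes $\mathrm{pr}:\mathcal H_f\to\mathcal A_f$ a principal $\mathbb R$-bundle [Ka, §2].
- **(F3)** Maps in the same hyperbolic component have conjugate affine laminations and homeomorphic Kleinian laminations [Ka, Theorem 3.3].
- **(F4)** A hyperbolic component with connected Julia sets has a center, unique up to Möbius conjugacy [Mc], [Mi3, §9].

A homeomorphism of these laminations sends plaques into plaques, so it is a homeomorphism on each leaf. By invariance of domain it preserves the conformal boundary.

We use the standard properties of hyperbolic maps freely [Mi1, §19]. In particular, $f|J_f$ is an expanding covering and $J_f$ has area zero. If $J_f$ is connected, then it is locally connected, and for each $\epsilon>0$ only finitely many Fatou components have diameter greater than $\epsilon$.

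**Lemma 2.1 (Contraction).** *Let $f$ be hyperbolic.*

1. *If $K\subset\mathcal A_f$ is compact, then $\hat f^{-n}(K)$ lies in any given neighborhood of $\mathcal J_f$ for all large $n$.*
2. *If $X$ is a compact metric space and $\alpha:X\times[0,1]\to\mathcal A_f$ is continuous, the paths $\hat f^{-n}\alpha(x,\cdot)$ have diameter $O(\lambda^n)$ for some $\lambda<1$, uniformly in $x$.*

**Proof.** Choose an open neighborhood $E$ of the attracting cycles such that $\overline E$ lies in their basins and $f(\overline E)\subset E$. The compact sets $\{z_{-n}\in\overline E\}$ decrease to the lifted cycles, so one of them misses $K$. The sets $f^{-n}(\hat{\mathbb C}\setminus E)$ decrease to $J_f$. This gives (1).

For (2), we may assume by (1) that $\pi\alpha$ takes values close to $J_f$. By uniform continuity, each path $\pi\alpha(x,\cdot)$ splits into a bounded number of pieces, each lying in a disk on which all branches of $f^{-n}$ contract exponentially. Now sum over the pieces and over the coordinates. ∎

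### 2.2 The model

**Proposition 2.2 (Mapping torus).** *For hyperbolic $f$, there is a homeomorphism $\mathcal H_f\to\mathcal A_f\times\mathbb R$ over $\mathcal A_f$ that conjugates $\hat f$ to*
$$F(x,t)=(\hat fx,\,t+1).$$

**Proof.** Trivialize the bundle by a fiber coordinate $\nu$, and write $\nu\circ\hat f-\nu=r\circ\mathrm{pr}$. Over $\mathcal J_f$, the function $\nu$ differs by a bounded amount from $\log\|\chi_0'(0)\|$, which $\hat f$ increases by $\log\|f'(z_0)\|$. Hence $\sum_{k<n}r\circ\hat f^k>0$ on $\mathcal J_f$ for some $n$. Replacing $\nu$ by $\frac1n\sum_{k<n}\nu\circ\hat f^k$, we get $r>\epsilon>0$ on $\mathcal J_f$.

The function $b=\max(\epsilon-r,0)$ vanishes near $\mathcal J_f$. By Lemma 2.1(1), the sum $v=\sum_{k\ge1}b\circ\hat f^{-k}$ is locally finite, and $v\circ\hat f-v=b$. Adding $v\circ\mathrm{pr}$ to $\nu$ gives $r\ge\epsilon$ everywhere.

The region between the section $\{\nu=0\}$ and its image under $\hat f$ is now a fundamental domain. Rescale its fibers to $[0,1]$ and extend equivariantly. ∎

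From now on, for hyperbolic $f$, we write
$$\mathcal M_f=(\mathcal A_f\times\mathbb R)/F,\qquad X_f=(\mathcal J_f\times\mathbb R)/F,\qquad \xi_f[x,t]=t \bmod 1 .$$
The subset $X_f$ is compact. For a second map $g$, the letter $G$ replaces $F$.

## 3 From homeomorphisms to semiconjugacies

In this section we recover the dynamics on $\mathcal J_f$ from the mapping torus. The first step is to recognize the covering $\mathcal H_f\to\mathcal M_f$.

### 3.1 Cohomology

Let $H^1(Y)$ denote the group of homotopy classes of maps $Y\to\mathbb T$. We recall Alexander duality for $J_f$ in its classical form. Every map $J_f\to\mathbb C^*$ is homotopic to a rational function with no zeros or poles on $J_f$. Its class is determined by, and determines, the numbers $m(U)$ of zeros minus poles in the Fatou components $U$. Thus $H^1(J_f)$ is the group of finitely supported integer functions $m$ with $\sum_U m(U)=0$.

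We have $(f^*m)(U)=\deg(f|U)\,m(f(U))$, and therefore
$$\sum_U|(f^*m)(U)|=\deg f\cdot\sum_U|m(U)|. \tag{3.1}$$
So $f^*$ is injective and fixes no nonzero class.

**Lemma 3.1.** *Let $f$ be hyperbolic with connected Julia set. Then $H^1(X_f)$ and $H^1(\mathcal M_f)$ are infinite cyclic, generated by $\xi_f$.*

**Proof.** The group $H^1(\mathcal J_f)$ is the direct limit of $H^1(J_f)$ under $f^*$, so $\pi^*$ is injective. Every class has the form $(\pi\circ\hat f^{-n})^*m$. If it is $\hat f$-invariant, it equals $\pi^*m$, and then $f^*m=m$. By (3.1), the only invariant class is zero.

Let $v:X_f\to\mathbb T$ be continuous. Its restriction to $\mathcal J_f\times\{0\}$ is an invariant class, so $v$ has a real lift $\tilde v$ on $\mathcal J_f\times\mathbb R$. This space is connected, so $\tilde v\circ F-\tilde v$ is a constant integer $k$. Hence $v-k\xi_f$ has a real lift on $X_f$. The class $\xi_f$ has infinite order, since it has nonzero degree on the loop given by a periodic point.

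Now let $v:\mathcal M_f\to\mathbb T$, and choose $k$ so that $v-k\xi_f$ has a real lift on $X_f$. By Tietze's theorem, the lift extends to a lift on a neighborhood of $X_f$. By Lemma 2.1(1), the flow $[x,t]\mapsto[x,t+s]$ carries any compact set into this neighborhood for all large $s$. Continuing the lift backwards along flow lines gives a continuous lift on $\mathcal M_f$. ∎

### 3.2 Shadowing

Let $g$ be hyperbolic, and let $T$ be a homeomorphism of a compact metric space $X$. Fix $p>0$ and an integer $k\ge1$. Call a continuous map $u:X\times\mathbb R\to\mathcal A_g$ *equivariant* if $u(Tx,t+p)=\hat g^ku(x,t)$.

**Lemma 3.2 (Shadowing).** *For equivariant $u$, the limit $u_\infty(x)=\lim_{t\to-\infty}u(x,t)$ exists uniformly. It defines a continuous map $X\to\mathcal J_g$ with $u_\infty T=\hat g^ku_\infty$. Moreover:*

1. *$u$ is homotopic through equivariant maps to $(x,t)\mapsto u_\infty(x)$.*
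2. *Maps that are homotopic through equivariant maps have the same limit.*

**Proof.** We have $u(x,t-np)=\hat g^{-nk}u(T^nx,t)$. By Lemma 2.1(2), the diameters of $u(\{x\}\times[-np,-np+p])$ decay exponentially, uniformly in $x$. So the limit exists uniformly, and it lies in $\mathcal J_g$ by Lemma 2.1(1).

For (1), use $u(x,t-s)$ with $0\le s\le\infty$. For (2), let $u^s$ be an equivariant homotopy. The paths $s\mapsto u^s(x,-np)=\hat g^{-nk}u^s(T^nx,0)$ shrink to points by Lemma 2.1(2). ∎

**Proposition 3.3 (Conjugacy upstairs).** *Let $f$ and $g$ be hyperbolic with connected Julia sets. Let $H$ be a homeomorphism $\mathcal M_f\to\mathcal M_g$ or $X_f\to X_g$. Then $H$ lifts to a homeomorphism $\tilde H$ with $\tilde HF=G\tilde H$. The formula*
$$\hat\phi(x)=\lim_{t\to-\infty}\mathrm{pr}\,\tilde H(x,t)$$
*defines a homeomorphism $\mathcal J_f\to\mathcal J_g$ with $\hat\phi\hat f=\hat g\hat\phi$. Its inverse $\hat\psi$ is obtained in the same way from $\tilde H^{-1}$.*

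**Proof.** By Lemma 3.1, $\xi_g\circ H=\varepsilon\xi_f+\eta$, with $\varepsilon=\pm1$ and $\eta$ continuous and real valued. Let $\tilde H(x,t)$ be the point over $H[x,t]$ whose second coordinate is $\varepsilon t+\eta[x,t]$. Then $\tilde H$ is a homeomorphism and $\tilde HF=G^\varepsilon\tilde H$.

Apply Lemma 3.2 to $\mathrm{pr}\,\tilde H(x,\varepsilon t)$ on $\mathcal J_f\times\mathbb R$, with $T=\hat f^\varepsilon$. Do the same for $\mathrm{pr}\,\tilde H^{-1}(y,\varepsilon t)$. The limits $\hat\phi$ and $\hat\psi$ satisfy $\hat\phi\hat f^\varepsilon=\hat g\hat\phi$ and $\hat\psi\hat g^\varepsilon=\hat f\hat\psi$.

On $\mathcal J_f\times\mathbb R$, the map $\tilde H$ is homotopic to $(x,t)\mapsto(\hat\phi x,\varepsilon t)$ through maps $K$ with $KF=G^\varepsilon K$. Indeed, use Lemma 3.2(1) in the first coordinate and a linear homotopy in the second. In the case of $X_f\to X_g$, this homotopy stays in $\mathcal J_g\times\mathbb R$. Composing with $\mathrm{pr}\,\tilde H^{-1}$, we find that $(x,t)\mapsto x$ is equivariantly homotopic to $\mathrm{pr}\,\tilde H^{-1}(\hat\phi x,\varepsilon t)$. Lemma 3.2(2) gives $\hat\psi\hat\phi=\mathrm{id}$. Likewise $\hat\phi\hat\psi=\mathrm{id}$.

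It remains to exclude $\varepsilon=-1$. Since $J_g$ is a locally connected continuum and $g|J_g$ is a covering, $\mathcal J_g$ contains a nonconstant path $\alpha$. If $\varepsilon=-1$, the diameter of $\hat g^n\alpha=\hat\phi\hat f^{-n}\hat\psi\alpha$ tends to zero. By expansivity, $g^n\pi\alpha$ is then constant for large $n$. This is impossible, because the fibers of $\pi$ are totally disconnected. ∎

### 3.3 Descending to the Julia sets

**Lemma 3.4.** *Let $f$ and $g$ be hyperbolic, and let $\hat\phi:\mathcal J_f\to\mathcal J_g$ be continuous with $\hat\phi\hat f=\hat g\hat\phi$. For every large $N$ there is a continuous $\phi:J_f\to J_g$ with $\phi\pi=\pi\hat\phi\hat f^N$ and $\phi f=g\phi$.*

**Proof.** If $\pi x=\pi y$, the distance between $\hat f^nx$ and $\hat f^ny$ is $O(2^{-n})$. By uniform continuity, for large $N$ the forward $g$-orbits of $\pi\hat\phi\hat f^Nx$ and $\pi\hat\phi\hat f^Ny$ stay within an expansivity constant of each other. These two points therefore coincide. So $\pi\hat\phi\hat f^N$ factors through the quotient map $\pi$. ∎

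Applying this to the maps $\hat\phi,\hat\psi$ of Proposition 3.3 with the same $N$, we obtain
$$\phi f=g\phi,\qquad \psi g=f\psi,\qquad \psi\phi=f^{2N},\qquad \phi\psi=g^{2N} \tag{3.2}$$
on the Julia sets. On the circle such maps are easy to describe:

**Lemma 3.5.** *Let $D,D'$ be integers with $|D|,|D'|\ge2$. If $\tau:\mathbb T\to\mathbb T$ is continuous and $\tau(D\theta)=D'\tau(\theta)$, then $\tau(\theta)=a\theta+b$ with $a\in\mathbb Z$. If $\tau$ is nonconstant, then $D=D'$.*

**Proof.** Lift $\tau$ to $a\theta+e(\theta)$ with $e$ periodic. Comparing degrees gives $aD=aD'$. Then $e(D\theta)-D'e(\theta)$ is constant. So the oscillation of $e$ equals $|D'|$ times itself, and $e$ is constant. ∎

## 4 Rigidity of hyperbolic maps

In this section we prove Theorem 1.1. The main step is:

**Proposition 4.1.** *Let $f$ and $g$ be hyperbolic and postcritically finite, and let $H:\mathcal M_f\to\mathcal M_g$ be a homeomorphism. After possibly replacing $g$ by $g^\dagger$, there are rational maps $\Phi,\Psi$ and an integer $M\ge1$ with $\Phi f=g\Phi$ and $\Psi\Phi=f^M$.*

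**Setting.** The Julia sets are connected. For the Fatou components $U$ of $f$, choose Böttcher parametrizations $\beta_U:\overline{\mathbb D}\to\overline U$, continuous on $\overline{\mathbb D}$ and conformal on $\mathbb D$, such that
$$f\beta_U(z)=\beta_{f(U)}(z^{\deg(f|U)}).$$
Put $\gamma_U(\theta)=\beta_U(e^{2\pi i\theta})$, and do the same for $g$. Let $p$ be a common multiple of the periods of all periodic Fatou components of both maps. Take $\tilde H,\hat\phi,\phi,\psi$ from Section 3, with $N$ a large multiple of $p$.

**Two Fatou components.** There are at least two Fatou components, since a single one would contain only $\deg f-1$ of the $2\deg f-2$ critical points. By (3.1) and (3.2), both $\phi^*$ and $\psi^*$ are injective on $H^1$. Comparing ranks, $f$ and $g$ have the same number of Fatou components.

If this number is two, the pair of points $\beta_U(0)$ is completely invariant. The maps are then conjugate to $z^D$ and $z^{D'}$ with $|D|,|D'|\ge2$. Lemma 3.5 applied to $\phi$ gives $D=D'$, and the proposition follows. So we assume that *each map has at least three Fatou components.*

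### 4.1 Boundaries of Fatou components

The following lemma is where the noncompact part of $\mathcal M_f$ is used.

**Lemma 4.2.** *If $N$ is large, then for each Fatou component $U$ of $f$ there are a Fatou component $V$ of $g$, an integer $a\ne0$ and a real number $b$ such that*
$$\phi(\gamma_U(\theta))=\gamma_V(a\theta+b)\qquad(\theta\in\mathbb R).$$
*The same holds for $\psi$.*

**Proof: Periodic components.** Let $U$ be periodic and put $D=\deg(f^p|U)$. Let $\hat{\mathbb T}_D=\mathcal J_{z^D}$ be the solenoid of backward orbits $\hat\theta=(\theta_{-n})$ of multiplication by $D$, and let $T$ be its shift. For $r\ge0$, let $\iota_U(\hat\theta,r)\in\mathcal A_f$ be the backward orbit with
$$z_{-np}=\beta_U\big(\exp(-r/D^n+2\pi i\theta_{-n})\big).$$
Then $\iota_U(T\hat\theta,Dr)=\hat f^p\iota_U(\hat\theta,r)$. On $\{r>0\}$, the map $\iota_U$ is a homeomorphism onto the set of points of $\mathcal A_f$ with $z_{-np}\in U$ for all $n$. As $r\to\infty$, it tends uniformly to one of the points removed in (F1).

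For $\rho\ge0$ define
$$u^\rho(\hat\theta,t)=\mathrm{pr}\,\tilde H\big(\iota_U(\hat\theta,\rho D^{t/p}),\,t\big).$$
These maps depend continuously on $\rho$ and satisfy $u^\rho(T\hat\theta,t+p)=\hat g^pu^\rho(\hat\theta,t)$. By Lemma 3.2(2), they all have the same limit
$$u^\rho_\infty=u^0_\infty=\hat\phi\circ\iota_U(\cdot,0).$$

The set $H^{-1}(X_g)$ is compact, and the quotient map $\mathcal A_f\times[0,p]\to\mathcal M_f$ is proper. So for large $\rho$, the map $u=u^\rho$ avoids $\mathcal J_g$ when $0\le t\le p$. By equivariance it avoids $\mathcal J_g$ for all $t$.

Since $\hat{\mathbb T}_D\times\mathbb R$ is connected, $\pi\hat g^{-np}u$ takes its values in a single Fatou component. By equivariance, this component $V$ does not depend on $n$, so it is periodic. Put $D'=\deg(g^p|V)$, and let $T'$ be the shift of $\hat{\mathbb T}_{D'}$. We can write $u=\iota_V(\Theta,R)$ with continuous $\Theta$ and $R$ satisfying
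$$\Theta(T\hat\theta,t+p)=T'\Theta(\hat\theta,t),\qquad R(T\hat\theta,t+p)=D'R(\hat\theta,t).$$
As $t\to-\infty$, the function $R$ tends to $0$, and $\Theta$ tends to a limit $\Theta_\infty$ by Lemma 3.2 for the map $z^{D'}$. Hence
$$\hat\phi\,\iota_U(\hat\theta,0)=\iota_V(\Theta_\infty\hat\theta,0),\qquad \Theta_\infty T=T'\Theta_\infty .$$

By Lemmas 3.4 and 3.5, for large $n$ we have $\pi\Theta_\infty T^n\hat\theta=a\theta_0+b$ with $a\in\mathbb Z$. For $N=np$, this says that $\phi\gamma_U(\theta)=\gamma_V(a\theta+b)$. Here $a\ne0$, because $\psi\phi\gamma_U=f^{2N}\gamma_U$ is nonconstant. The two maps have finitely many periodic components, so one $N$ serves for all of them.

**Other components.** Let $f^n(U)=U_0$ be periodic, and put $m=\deg(f^n|U)$. With $V_0,a_0,b_0$ as just found for $U_0$,
$$g^n\phi\gamma_U(\theta)=\gamma_{V_0}(a_0m\theta+b_0).$$
Consider the end of the internal ray of $V_0$ of angle $b_0$. Pull it back by the local inverse of $g^n$ with value $\phi\gamma_U(0)$. We obtain the end of an internal ray, of some angle $b$, in a component $V$ of $g^{-n}(V_0)$. Uniqueness of path lifting for $g^n:J_g\to J_g$ gives
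$$\phi\gamma_U(\theta)=\gamma_V(a\theta+b),\qquad a=a_0m/\deg(g^n|V)\ne0 .$$

The left side has period one, so $\beta_V(e^{2\pi ia}z)=\beta_V(z)$ on the unit circle. Place $\infty$ in another Fatou component. The maximum principle extends this identity to $\mathbb D$, where $\beta_V$ is injective. Hence $a\in\mathbb Z$. ∎

### 4.2 Extension to the sphere

Call a continuous map $h:\overline U\to\overline V$ between closures of Fatou components *monomial* if $h\beta_U(z)$ has the form $\beta_V(\omega z^a)$ or $\beta_V(\omega\bar z^a)$, with $a\ge1$ and $|\omega|=1$. Compositions of monomial maps are monomial, and so are the restrictions of $f$ and $g$.

**Lemma 4.3.** *Two monomial maps $h_i:\overline U\to\overline{V_i}$ $(i=1,2)$ into the same dynamical sphere that agree on $\partial U$ are equal.*

**Proof.** Place $\infty$ in a Fatou component other than $V_1$ and $V_2$. If both maps are holomorphic, or both antiholomorphic, apply the maximum principle to $h_1\beta_U-h_2\beta_U$.

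Otherwise, say that $h_1$ is holomorphic and $h_2$ is antiholomorphic. Glue $h_1\beta_U(z)$ on $|z|\le1$ to $h_2\beta_U(1/\bar z)$ on $|z|\ge1$. By Morera's theorem this gives a bounded nonconstant entire function, which is impossible. ∎

**Proof of Proposition 4.1: Continuous extension.** By Lemma 4.2, $\phi$ extends over each $\overline U$ as a monomial map. Let $\Phi$ be the resulting self-map of the sphere, and define $\Psi$ from $\psi$ in the same way.

The map $\Phi$ is continuous on $J_f$ and on each $\overline U$. Let $U_j$ be distinct Fatou components, and put $V_j=\Phi(U_j)$. The diameter of $U_j$ tends to zero, and hence so does that of $\partial V_j=\phi(\partial U_j)$. Thus no component occurs infinitely often among the $V_j$, and their diameters tend to zero as well. It follows that $\Phi$ is continuous, and likewise $\Psi$.

By (3.2) and Lemma 4.3, on the whole sphere we have
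$$\Phi f=g\Phi,\qquad \Psi\Phi=f^{2N}.$$
So $\Phi$ is locally injective outside the finite set of critical points of $f^{2N}$, a set which misses $J_f$. On the connected complement of this set, $\Phi$ is a local homeomorphism of constant orientation. Replacing $g$ by $g^\dagger$ if necessary, we may assume that it preserves orientation. Then $\Phi$ is holomorphic on the Fatou set.

**Holomorphy on the Julia set.** Use coordinates in which both Julia sets are bounded. Choose $\delta>0$ such that all inverse branches of the iterates of $f$ and $g$ are univalent on disks of radius $2\delta$ centered on the respective Julia sets. Choose $\delta'\le\delta$ so that, for every $y\in J_f$, the map $\Phi$ is injective on $\overline B(y,\delta')$ and sends it into $B(\Phi y,\delta)$.

Let $x\in J_f$ and let $r$ be small. The numbers $|(f^n)'(x)|$ tend to infinity, with bounded consecutive ratios. By the Koebe distortion theorem we can choose $n$ so that $f^n$ maps $\overline B(x,r)$ univalently into $B(f^nx,\delta')$ and maps its boundary outside $B(f^nx,\kappa)$. Here $\kappa>0$ is independent of $x$ and $r$.

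By injectivity and compactness, $\Phi f^n(\partial B(x,r))$ lies in an annulus $\kappa'\le|w-\Phi f^nx|\le\delta$, with $\kappa'>0$ again uniform. On $\overline B(x,r)$ we have $\Phi=g^{-n}\Phi f^n$, for the branch of $g^{-n}$ with value $\Phi x$. A second use of Koebe's theorem gives a uniform bound
$$\max_{|z-x|=r}|\Phi z-\Phi x|\le C\min_{|z-x|=r}|\Phi z-\Phi x| .$$

Thus the circular dilatation of $\Phi$ is bounded at every point near $J_f$. By the metric characterization of quasiconformality [LV, Chapter IV], $\Phi$ is locally quasiconformal there. It is conformal off a set of area zero, so it is holomorphic. Therefore $\Phi$ is rational.

The continuous map $\Psi$ satisfies $\Psi\Phi=f^{2N}$. So it is holomorphic outside the critical values of $\Phi$, and hence rational. ∎

### 4.3 Proof of Theorem 1.1

**Lemma 4.4** (cf. [Pa2]). *If rational maps satisfy $\Phi f=g\Phi$ and $\Psi\Phi=f^M$, then $f\sim g$.*

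**Proof.** We use induction on $\deg\Phi$. In degree one the maps are conjugate, so let $\deg\Phi>1$. By Lüroth's theorem, $\mathbb C(f,\Phi)=\mathbb C(B)$ for a rational function $B$.

Suppose that $\deg B=1$, so that $z\in\mathbb C(f,\Phi)$. Precomposing with $f^k$ gives
$$f^k\in\mathbb C(f^{k+1},g^k\Phi)\subset\mathbb C(f^{k+1},\Phi).$$
Starting from $f^M\in\mathbb C(\Phi)$ and descending in $k$, we get $z\in\mathbb C(\Phi)$. This contradicts $\deg\Phi>1$.

So $\deg B>1$. Write $f=AB$ and $\Phi=\Phi_1B$, and put $f_1=BA$. Cancelling $B$ on the right gives $\Phi_1f_1=g\Phi_1$ and $(B\Psi)\Phi_1=f_1^M$. By induction, $f\sim f_1\sim g$. ∎

**Proof of Theorem 1.1.** By (F3) and (F4), we may assume that $f=f_\circ$ and $g=g_\circ$. Each of (2) and (3) implies (1). Proposition 4.1 and Lemma 4.4 show that (1) implies (4).

Suppose that $f=AB$ and $g=BA$. Applying $B$ coordinatewise gives a conjugacy $\hat B:\mathcal N_f\to\mathcal N_g$, with inverse $\hat f^{-1}\hat A$. It preserves the attracting cycles and the Julia sets, so $g$ is hyperbolic if $f$ is. It is holomorphic, hence affine, on each leaf. Therefore $(\chi_{-n})\mapsto(B\chi_{-n})$ is an equivariant isometry $\mathcal H_f\to\mathcal H_g$, and $\hat B$ extends it over $\mathcal F_f$.

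Similarly, $\chi_{-n}(w)\mapsto\overline{\chi_{-n}(\bar w)}$ identifies the laminations of $g$ and $g^\dagger$ isometrically. Thus (4) implies (2) and (3). In prime degree, one factor in every move is a Möbius map, which gives the last assertion. ∎

**Example: Bifurcations.** The two hyperbolic components meeting at a satellite parabolic parameter have different periods. Their Kleinian laminations are therefore not homeomorphic, and neither are the interiors of these laminations. This answers the first question in [Ka, §10.4].

**Example: Degree four.** The maps $z^4-1$ and $(z^2-1)^2$ are real, hyperbolic and postcritically finite. They have different numbers of distinct critical points, so they are centers of different hyperbolic components. They are the two compositions of $z^2$ and $z^2-1$, so their laminations are isometric. Thus the last assertion of Theorem 1.1 fails in degree four.

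## 5 Parabolic quadratic maps

In this section we prove Theorem 1.2. The "if" part follows from (F3) and complex conjugation. For the converse, two hyperbolic parameters are covered by Theorem 1.1. A hyperbolic and a parabolic parameter never have homeomorphic Kleinian laminations [Ka, Corollary 9.7].

So let $g=f_c$ and $g'=f_{c'}$ be parabolic, and let $H:\overline{\mathcal M_g}\to\overline{\mathcal M_{g'}}$ be a homeomorphism. We will show that $H$ matches their orbit portraits.

### 5.1 Leaves and portraits

Write $\mathcal F_g=\mathcal B_g\sqcup\mathcal D_g$ for the parts over the basin of infinity and over the bounded Fatou components. The upper and lower ends are $\mathcal B_g/\hat g$ and $\mathcal D_g/\hat g$. We use the following standard facts.

- **(P1)** The set $J_g$ is locally connected, and $g$ is expansive on it [Ka, §§2.3 and 5.3]. Consequently the bounded Fatou components are Jordan domains, and the closures of two of them share at most one point.
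- **(P2)** For a periodic angle $\theta$, let $L_g(\theta)$ be the leaf of $\mathcal A_g$ containing the periodic lift of the external ray of angle $\theta$. If the ray lands at a repelling point, this leaf consists of the backward orbits converging to that point under the return map. Otherwise it consists of those converging to the parabolic landing point through one repelling petal. In the latter case, the repelling Fatou coordinate uniformizes the leaf, and the return map is $w\mapsto w+1$ [LM, §4], [Ka, Proposition 6.3].
- **(P3)** The *portrait* of a cycle records the set of angles landing at each of its points. A portrait $\mathcal P$ with at least two rays per point has an open *wake* in the parameter plane, not containing $0$, bounded by two parameter rays and a root point. The map $f_c$ has a repelling cycle with portrait $\mathcal P$ exactly when $c$ is in the wake, and a parabolic one exactly when $c$ is the root. Distinct wakes have disjoint or strictly nested closures. Each hyperbolic component of period greater than one lies in the wake with the same root, and distinct components have distinct wakes [Mi2, Theorem 1.2, Corollary 1.3 and §6].
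- **(P4)** For $c\ne1/4$, the parabolic portrait is primitive or satellite. In the *primitive* case there are two cycles of rays, and two rays and one repelling petal at each point. In the *satellite* case there is one cycle of rays, and $c$ is a boundary point, other than the root, of a hyperbolic component whose period is that of the parabolic cycle [Mi2, Theorem 1.4, Lemma 2.7 and §6].

**Lemma 5.1 (Recognizing the cusp).** *The ray of periodic angle $\theta$ lands at a parabolic point if and only if $L_g(\theta)\cap\mathcal D_g$ has at least two components that are periodic under $\hat g$.*

**Proof.** Suppose that the landing point is parabolic. For large $R$, the half-planes $\{\pm\operatorname{Im}w>R\}$ of the leaf lie in $\mathcal D_g$, because a repelling petal overlaps the adjacent attracting ones. They are invariant under $w\mapsto w+1$. The lifted ray is a periodic curve in $\mathcal B_g$ that separates them. So they lie in distinct periodic components.

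Suppose that the landing point $z$ is repelling. Let $n$ be the period of the bounded periodic Fatou components. On the boundary of each of them, $g^n$ is an expansive double covering of a circle, hence conjugate to angle doubling. Its only fixed point there is the parabolic one.

Let $S$ and $S'$ be periodic components of $L_g(\theta)\cap\mathcal D_g$, and choose a common period $k$ of $S$, $S'$ and $\theta$. The set $\pi(S)$ lies in a periodic Fatou component $U$. For points of $S$ we have $z_{-jk}\in U$ and $z_{-jk}\to z$, so $z\in\partial U$. Define $U'$ from $S'$ in the same way. If $U\ne U'$, then $\overline U\cap\overline{U'}=\{z\}$, so $g^n$ fixes $z$. This is impossible, and hence $U=U'$.

Take backward orbits $(z_{-i})\in S$ and $(z'_{-i})\in S'$. Since $U$ is a Jordan domain, for large $j$ we can join $z_{-jk}$ to $z'_{-jk}$ by a path in $U$ inside a linearizing neighborhood of $z$. Pulling it back by the branch of $g^{-k}$ fixing $z$ gives a path in $L_g(\theta)\cap\mathcal D_g$ from $S$ to $S'$. Thus $S=S'$. ∎

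### 5.2 Normalizing the homeomorphism

**Proposition 5.2.** *After possibly replacing $g'$ by $g'^\dagger$, the map $H$ lifts to a conjugacy*
$$\tilde H:\mathcal H_g\cup\mathcal F_g\to\mathcal H_{g'}\cup\mathcal F_{g'}.$$
*It sends $\mathcal D_g$ onto $\mathcal D_{g'}$, and it sends the leaf over $L_g(\theta)$ onto the leaf over $L_{g'}(\theta)$ for every periodic $\theta$.*

**Proof: The two ends.** Angles and the base-two logarithm of the potential identify $\mathcal B_g$ with $\hat{\mathbb T}_2\times\mathbb R$. They identify the upper end with $X_{z^2}$, which is compact and connected.

The attracting Fatou coordinate extends holomorphically to all bounded Fatou components, and we scale it so that $g$ adds $1$ to it. Its imaginary part descends to a continuous function on the lower end that is harmonic and nonconstant on every leaf. By the maximum principle, the lower end contains no nonempty compact union of leaves. Hence $H$ preserves the upper ends, and therefore also the lower ends.

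**The upper end.** Apply Proposition 3.3 to the restriction of $H$ to $X_{z^2}$. We get an equivariant lift $\tilde h:\mathcal B_g\to\mathcal B_{g'}$ and a conjugacy $\hat\phi$ of the shift $T$ of $\hat{\mathbb T}_2$. By its definition as a limit along paths, $\hat\phi$ permutes the leaves in the same way as $\tilde h$.

By Lemma 3.5, the map of Lemma 3.4 is $\phi(\theta)=a\theta+b$. Commuting with doubling forces $b=0$, and (3.2) forces $a=\pm2^k$. Thus $\hat\phi=\pm T^{k-N}$. Composing $\tilde h$ with a deck transformation, and with complex conjugation if necessary, we arrange that $\tilde h$ preserves every leaf of $\hat{\mathbb T}_2\times\mathbb R$.

**Extending the lift.** Put $Y=\overline{\mathcal M_g}$. Let $Z\to Y$ be the covering whose fiber over $y$ is the set of equivariant bijections from the $\hat g$-orbit over $y$ to the $\hat g'$-orbit over $H(y)$. The lift $\tilde h$ is a section of $Z$ over the upper end. We must extend it to $Y$.

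Consider the invariant leaf $L=L_g(0)$. For a backward orbit in $L\cap\mathcal B_g$, the points $z_{-n}$ tend to the landing point of the zero ray. No other ray lands there, so by (P1) their angles tend to $0$. Hence $L\cap\mathcal B_g$ is a single leaf of $\hat{\mathbb T}_2\times\mathbb R$.

The corresponding leaf $\ell$ of $Y$ therefore meets the upper end in a single annulus $s$. The map $\pi_1(s)\to\pi_1(\ell)$ is onto, since both groups are generated by $\hat g$. So the section over $s$ extends to a section $\sigma_\ell$ over $\ell$, continuous in the leaf topology.

Every leaf of $Y$ meets the upper end, because $\pi$ is a nonconstant entire function on each affine leaf. Given $y\in Y$, join it to the upper end by a path in its leaf, and cover this path by a chain of flow boxes. Continuing the given section along their plaques produces a continuous section near $y$. At points of $\ell$, this section agrees with $\sigma_\ell$.

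Since $\ell$ is dense, these local sections agree on their overlaps. They define the required lift $\tilde H$. ∎

### 5.3 Proof of Theorem 1.2

By Lemma 5.1 and Proposition 5.2, the same set $\Theta$ of angles lands on the parabolic cycles of $g$ and $g'$. Moreover, for periodic angles,
$$L_g(\theta)=L_g(\theta')\iff L_{g'}(\theta)=L_{g'}(\theta'). \tag{5.1}$$
By (P2), the maps therefore have the same repelling portraits. By (P3), $c$ and $c'$ lie in the same wakes. We now show that the parabolic portraits agree, which gives $c=c'$ by (P3).

If $\Theta=\{0\}$, then $c=c'=1/4$. If $\Theta$ consists of two cycles, both portraits are primitive. Two angles of $\Theta$ then land together exactly when they give the same leaf, so (5.1) shows that the portraits agree.

In the remaining case both portraits are satellite. Let $l,l'$ be the periods of the parabolic cycles, and let $W,W'$ be the hyperbolic components given by (P4). The portrait of $g$ consists of the orbits of multiplication by $2^l$ in $\Theta$, and similarly for $g'$. So it suffices to prove that $l=l'$. We may assume that $l>1$.

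Let $\mathcal W$ be the wake of $W$. Its boundary meets the Mandelbrot set only at the root of $W$, so $c\in\mathcal W$. Hence $c'\in\mathcal W$, and so $W'\subset\mathcal W$. In particular $l'>1$. By symmetry, $W$ lies in the wake $\mathcal W'$ of $W'$.

If these wakes were distinct, they would be strictly nested, say $\overline{\mathcal W'}\subset\mathcal W$. But the root of $W$ lies in $\overline W\subset\overline{\mathcal W'}$ and not in $\mathcal W$. Therefore $W=W'$ and $l=l'$. ∎

## 6 The lower ends

In this section we prove Theorem 1.3 by giving one model for all the lower ends.

The conjugacies in (F3) come from conjugacies near the Julia set that preserve the basin of infinity. So we may assume that $0$ is periodic for $f=f_c$, with period $p\ge2$. Let $U$ be the Fatou component containing $0$, and identify $f^p|U$ with $z^2$ on $\mathbb D$.

Put $\mathcal E=\pi^{-1}(U)\cap\mathcal A_f$. This open set meets every $\hat f$-orbit in $\mathcal D_f$, and its first return map is $\hat f^p$. The lower end is thus the quotient of $\mathcal E$ by the relation $x\sim\hat f^px$. We decompose
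$$\mathcal E=\mathcal C\ \sqcup\ \bigsqcup_{k\ge0}\hat f^{kp}(\mathcal E_0),$$
where $\mathcal C$ consists of the points with $z_{-kp}\in U$ for all $k$, and $\mathcal E_0$ of those with $z_{-p}\notin U$. Each $\hat f^{kp}(\mathcal E_0)$ is open.

A backward orbit in $\mathcal E_0$ leaves the cycle of Fatou components before returning to $U$, and it never meets that cycle again. So all pull-backs of $U$ along it are univalent. Since $p\ge2$, the component $U$ has a nonperiodic preimage, and each nonperiodic bounded component has two preimages. Hence $\mathcal E_0\cong\mathbb D\times C$ for a Cantor set $C$.

**Proof of Theorem 1.3.** The image of $\mathcal C$ is a nonempty, closed, proper union of leaves of the lower end. In $\mathcal S_0=X_{z^2}$ every leaf is dense. So the lower end is not homeomorphic to $\mathcal S_0$.

Let $f'$ be another center, of period $p'\ge2$, and choose a homeomorphism $\sigma:C\to C'$. Define a bijection $\Xi:\mathcal E\to\mathcal E'$ by the Böttcher coordinates on $\mathcal C$, and by
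$$\hat f^{kp}(z,\zeta)\longmapsto \hat f'^{\,kp'}(z,\sigma\zeta)\qquad\big((z,\zeta)\in\mathbb D\times C\big)$$
on the other pieces. It conjugates the return maps, and it is continuous on the open pieces.

A point of $\mathcal C$ has a basis of neighborhoods of the form $\{z_{-kp}\in O\}$, with $O\subset U$ open. The map $\Xi$ sends such a set onto $\{z_{-kp'}\in O'\}$, where $O'$ corresponds to $O$ in the Böttcher coordinates. So $\Xi$ and its inverse are continuous, and $\Xi$ descends to a homeomorphism of the lower ends. ∎

**Example: The rabbit and the airplane.** The map $\Xi$ is conformal on leaves. So Douady's rabbit and the airplane have conformally isomorphic boundaries, although their 3-laminations are not homeomorphic by Theorem 1.1.

**Question.** *What is the classification of the open laminations $\mathcal M_g$ for parabolic $g$? In particular, is the open lamination of $z^2+1/4$ homeomorphic to that of $z^2$?*

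Our proof of Theorem 1.2 uses the conformal boundary and does not decide this.

## References

[AMV] F. Alcalde Cuesta, M. Martínez and A. Verjovsky, Mostow rigidity for skew solenoidal manifolds, arXiv:2605.14740.

[Ca] C. Cabrera, On the classification of laminations associated to quadratic polynomials, *J. Geom. Anal.* 18 (2008); arXiv:math/0703159.

[CK] C. Cabrera and T. Kawahira, Topology of the regular part for infinitely renormalizable quadratic polynomials, *Fund. Math.* 208 (2010).

[Fr] J. Franks, Anosov diffeomorphisms, *Proc. Sympos. Pure Math.* 14 (1970).

[IS] Y. Ishii and J. Smillie, Homotopy shadowing, *Amer. J. Math.* 132 (2010).

[Ka] T. Kawahira, Tessellation and Lyubich–Minsky laminations associated with quadratic maps II: Topological structures of 3-laminations, *Conform. Geom. Dyn.* 13 (2009), 6–75. Numbering follows arXiv:math/0609836.

[LM] M. Lyubich and Y. Minsky, Laminations in holomorphic dynamics, *J. Differential Geom.* 47 (1997), 17–94.

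[LV] O. Lehto and K. I. Virtanen, *Quasiconformal Mappings in the Plane*, Springer, 1973.

[Mc] C. McMullen, Automorphisms of rational maps, in *Holomorphic Functions and Moduli I*, Springer, 1988.

[Mi1] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[Mi2] J. Milnor, Periodic orbits, external rays and the Mandelbrot set: an expository account, *Astérisque* 261 (2000); arXiv:math/9905169.

[Mi3] J. Milnor, Hyperbolic components, with an appendix by A. Poirier, arXiv:1205.2668.

[Ne] V. Nekrashevych, Finitely presented groups associated with expanding maps, arXiv:1312.5654.

[Pa1] F. Pakovich, Recomposing rational functions, arXiv:1610.06411.

[Pa2] F. Pakovich, On mutually semiconjugate rational functions, arXiv:1810.11797.

[Wi] R. F. Williams, Classification of one dimensional attractors, *Proc. Sympos. Pure Math.* 14 (1970).
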